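\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue]{hyperref}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathcal Z}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathbb N}
\newcommand{\Cs}{\ensuremath{\mathrm{C}^*}}
\newcommand{\ii}{\mathrm i}

\title[Nuclear dimension via a homotopy]{Nuclear dimension of simple
$\mathrm{C}^*$-algebras via a homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that simple, separable, nuclear, $\Z$-stable
\Cs-algebras have nuclear dimension at most $1$. One argument covers the
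unital, stably projectionless and purely infinite cases. An explicit homotopy
and a cyclic shift take the place of the structure theory of relative
commutants, and complemented partitions of unity are not needed.
\end{abstract}

\maketitle

\section*{Introduction}

The Elliott Classification Programme requires its simple, separable, nuclear
\Cs-algebras to be regular, and regularity has two well known formulations.
One is \emph{finite nuclear dimension} (\cite{WZ10}), a non-commutative form
of finite covering dimension. The other is \emph{$\Z$-stability}, the
tensorial absorption of the Jiang--Su algebra $\Z$ (\cite{JS99}). For
non-elementary algebras, the first implies the second by work of Winter and
Tikuisis (\cite{Wi12,Ti14}). This paper gives a new proof of the converse, in
its sharp form.

\begin{introtheorem}[{\cite[Theorem A]{CE20}}]\label{thm:A}
Every simple, separable, nuclear, $\Z$-stable \Cs-algebra has nuclear
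dimension at most $1$.
\end{introtheorem}

The first general results in this direction concerned unital algebras with at
most one trace (\cite{MS14,SWW15}). The bound $1$ was obtained for unital
algebras with compact extreme tracial boundary in \cite{BBSTWW}, for all
unital algebras in \cite{CETWW}, and without a unit by Castillejos and
Evington in \cite{CE20}. A recent preprint of OpenAI (\cite{OAI26}) removes
the hypothesis of simplicity.

The proofs in \cite{BBSTWW,CETWW,CE20,OAI26} have a common core. Two order
zero maps are shown to be conjugate by classifying positive elements in a
relative commutant inside an ultrapower, using a method of Robert and Santiago
(\cite{RS10}). For this, one must construct supporting order zero maps,
control the Cuntz comparison of the relative commutant, and find a substitute
for stable rank one in its hereditary subalgebras. In \cite{CETWW,CE20}, the
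comparison theory is reached through complemented partitions of unity. The
non-unital argument of \cite{CE20} also needs a compact trace space, which
comes from a computation of the Cuntz semigroup, and a procedure for unitising
order zero maps.

None of these steps occurs below. Apart from textbook results and basic facts
about $\Z$ and order zero maps, we use two theorems: the approximation theorem
of Hirshberg--Kirchberg--White, which holds in every nuclear \Cs-algebra, and
strict comparison for simple, exact, $\Z$-stable \Cs-algebras. Both are
inputs to the earlier proofs too. We do not quote any result of
\cite{BBSTWW,CETWW,CE20,OAI26}, and we make no division into cases.

As in earlier work, the two colours come from writing
$a\otimes 1=a\otimes h+a\otimes(1-h)$. Call a positive contraction $h\in\Z$ a
\emph{Lebesgue contraction} if its spectral measure with respect to the trace
of $\Z$ is Lebesgue measure on $[0,1]$. Then $1-h$ is one as well, so
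Theorem~\ref{thm:A} comes down to the following statement about one colour.

\begin{introtheorem}\label{thm:B}
Let $A$ be a simple, separable, nuclear \Cs-algebra and let $h\in\Z$ be a
Lebesgue contraction. For every finite set $\F\subseteq A$ and every
$\epsilon>0$, there are a finite dimensional \Cs-algebra $F$, a c.p.c.\ map
$\theta:A\to F$ and a c.p.c.\ order zero map $\eta:F\to A\otimes\Z$ such that
\[
\|\eta(\theta(a))-a\otimes h\|<\epsilon,\qquad a\in\F.
\]
\end{introtheorem}

Here is the idea. Let $E:A\otimes\Z\to A$ be the slice map given by the trace
of $\Z$. Spreading a convex combination of order zero maps along the spectrum
of $h$ produces an order zero map $\Phi:A\to(A\otimes\Z)_\omega$ that factors
through finite dimensional algebras in the required way and satisfies
$E(\Phi(a))=a$. By the Schwarz inequality, $\Phi$ then agrees with the
inclusion of $A$ away from a positive contraction $q$ with $E(q)=0$. Fading
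out one map over $q$ and fading in the other gives a homotopy from
$a\mapsto a\otimes h$ to $h\Phi$ that moves only on a tracially negligible
piece. Strict comparison shows that $a\mapsto a\otimes h$ already contains
orthogonal copies of this piece at any finite list of times in the homotopy.
A unitary that shifts these copies by one place carries the start of the
homotopy approximately to its end.

Several ingredients have precedents. The closest is \cite{OAI26}, where the
convex weights of \cite{HKW12,BCW16} are likewise turned into an order zero
model whose partial trace is approximately the identity, and where a positive
contraction marks the region on which the model agrees with the inclusion.
Section~\ref{sec:existence} is a version of that construction, without the
localisation to ideals that is needed there. Cutting down by a quasicentral
unit to obtain order zero maps is familiar from \cite{KR14,SWW15,BCW16}.
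Proposition~\ref{prop:SI} is a form of Matui and Sato's property (SI), and it
is proved by their method (\cite{MS12}; see also \cite[Section 4]{BBSTWW}).
Shifting along a discretised homotopy is an old device from quasidiagonality
and stable uniqueness (\cite{Vo91,Da95}), and absorption inside the trace
kernel ideal is central to \cite{Sch20,CGSTW}. The contribution of this paper
is to join the two maps by a homotopy with tracially negligible support, so
that property (SI) yields the conjugating unitary directly. Simplicity is
essential to our comparison step, and we do not recover the non-simple theorem
of \cite{OAI26}.

\subsection*{Structure of Paper}

Section~\ref{sec:prelim} states the results that we take from the literature.
In Section~\ref{sec:reductions}, we dispose of unbounded traces by passing to
a hereditary subalgebra. The map $\Phi$ is constructed in
Section~\ref{sec:existence} and compared with the inclusion in
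Section~\ref{sec:uniqueness}. Theorems~\ref{thm:A} and~\ref{thm:B} are deduced
in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

For a \Cs-algebra $A$, the positive cone is denoted by $A_+$ and the result of
adjoining a new unit by $A^\sim$. We extend $^*$-homomorphisms unitally to
unitisations without changing notation. We write $a\approx_\epsilon b$ for
$\|a-b\|<\epsilon$, and $a\vartriangleleft e$ for $ea=ae=a$. The Pedersen
ideal $\mathrm{Ped}(A)$ is contained in every dense ideal of $A$, and it
contains $f(a)$ whenever $a\in A_+$ and $f\in C_c(0,\infty)$
(\cite[Section 5.6]{Ped79}).

\subsection{Completely Positive Approximations}

A completely positive and contractive (c.p.c.) map $\Gamma$ satisfies the
Schwarz inequality $\Gamma(x)^*\Gamma(x)\leq\Gamma(x^*x)$. The elements $x$
for which equality holds for both $x$ and $x^*$ form a \Cs-subalgebra, the
\emph{multiplicative domain}. For such $x$, we have
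$\Gamma(xy)=\Gamma(x)\Gamma(y)$ for every $y$
(\cite[Proposition 1.5.7]{BO08}).

A c.p.c.\ map is \emph{order zero} if it sends orthogonal positive elements to
orthogonal elements. Multiplying such a map by a positive contraction that
commutes with its range gives another one. By \cite[Corollary 4.1]{WZ09}, for
each c.p.c.\ order zero map $\Phi:A\to C$ there is a unique $^*$-homomorphism
$\varphi:C_0(0,1]\otimes A\to C$ with
$\varphi(\mathrm{id}_{(0,1]}\otimes a)=\Phi(a)$. Its range is generated by
$\Phi(A)$.

A \Cs-algebra $A$ has \emph{nuclear dimension at most $1$} if its identity map
is a point-norm limit of maps $\eta_0\circ\theta_0+\eta_1\circ\theta_1$, where
$\theta_i:A\to F_i$ is c.p.c., $\eta_i:F_i\to A$ is c.p.c.\ order zero, and
$F_i$ is finite dimensional (\cite[Definition 2.1]{WZ10}).

We need two forms of the completely positive approximation property. The first
is a consequence of Connes' theorem.

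\begin{theorem}[{\cite[Theorem 1.4]{HKW12}}]\label{thm:HKW}
The identity map of a nuclear \Cs-algebra $A$ is a point-norm limit of maps
$\beta\circ\alpha$, where $\alpha:A\to F$ is c.p.c., $F$ is finite
dimensional, and $\beta:F\to A$ is a finite convex combination of c.p.c.\
order zero maps.
\end{theorem}

The second is elementary and well known (cf.\ \cite[Section 3]{MS12}).

\begin{lemma}\label{lem:pure}
Let $C$ be a unital, nuclear \Cs-algebra, $\F\subseteq C$ finite and
$\epsilon>0$. There are finitely many pure states $\lambda_l$ on $C$ and
finitely many elements $v_{l,i},c_{l,i}\in C$ such that
\begin{equation}\label{eq:pure}
x\approx_\epsilon\sum_l\sum_{i,j}
\lambda_l(v_{l,i}^*xv_{l,j})\,c_{l,i}^*c_{l,j},\qquad x\in\F.
\end{equation}
\end{lemma}

\begin{proof}
Choose completely positive maps $\alpha:C\to M_N$ and $\beta:M_N\to C$ with
$x\approx_{\epsilon/2}\beta(\alpha(x))=\sum_{i,j}\alpha(x)_{ij}\beta(e_{ij})$
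for $x\in\F$. The matrix $[\beta(e_{ij})]\in M_N(C)$ is positive, so
$\beta(e_{ij})=\sum_p c_{p,i}^*c_{p,j}$, where $[c_{p,i}]$ is its square root.

The functional $[x_{ij}]\mapsto\sum_{i,j}\alpha(x_{ij})_{ij}$ on $M_N(C)$ is
positive. By the Krein--Milman theorem, it is a weak$^*$ limit of sums of
positive multiples of pure states. Every irreducible representation of
$M_N(C)$ is an amplification of one of $C$. Hence, for $x\in\F$, the numbers
$\alpha(x)_{ij}$ can be approximated as well as we like by finite sums
$\sum_l\langle\pi_l(x)\xi_{l,j},\xi_{l,i}\rangle$ with each $\pi_l$
irreducible. Pick a unit vector $\xi_l$ in the space of $\pi_l$ and let
$\lambda_l$ be its vector state, which is pure. As $\xi_l$ is cyclic, we may
take $\xi_{l,i}=\pi_l(v_{l,i})\xi_l$ with $v_{l,i}\in C$. Substituting, and
renaming the pairs $(l,p)$ as $l$, gives \eqref{eq:pure}.
\end{proof}

We also use \emph{excision}: given a pure state $\lambda$ on a unital
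\Cs-algebra $C$, a finite set $\mathcal G\subseteq C$ and $\delta>0$, there is
$a\in C_+$ of norm $1$ with $\|a(x-\lambda(x)1)a\|<\delta$ for
$x\in\mathcal G$ (\cite[Proposition 2.2]{AAP86}).

\subsection{The Jiang--Su Algebra and Strict Comparison}\label{sec:Z}

The algebra $\Z$ is simple, separable, unital and nuclear, and it has a unique
tracial state $\tau_\Z$ (\cite{JS99}). It contains a Lebesgue contraction by
\cite[Theorem 2.1]{Ro04}. It is also strongly self-absorbing
(\cite{JS99,TW07}), so there are isomorphisms $\sigma_n:\Z\otimes\Z\to\Z$ with
$\sigma_n(z\otimes1)\to z$ for all $z\in\Z$. Consequently, if $A$ is
$\Z$-stable, then there are isomorphisms $A\otimes\Z\to A$ under which the
images of $a\otimes1$ converge to $a$ for all $a\in A$.

A \emph{trace} on a \Cs-algebra $B$ will mean an additive, positively
homogeneous, lower-semicontinuous map $\tau:B_+\to[0,\infty]$ with
$\tau(x^*x)=\tau(xx^*)$. The positive elements of finite trace span an ideal.
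The set of tracial states, which may be empty, is denoted by $T(B)$. For
$x\in B_+$, we put $d_\tau(x):=\lim_{n\to\infty}\tau(x^{1/n})$.

\begin{theorem}[Strict comparison]\label{thm:comparison}
Let $B$ be a simple, separable, exact, $\Z$-stable \Cs-algebra and let
$x,y\in B_+$ with $y\neq0$. Suppose that $d_\tau(x)<d_\tau(y)$ for every trace
$\tau$ with $d_\tau(y)=1$. Then, for each $\epsilon>0$, there is
$r\in\overline{yB}$ with $r^*r=(x-\epsilon)_+$.
\end{theorem}

This is R{\o}rdam's almost unperforation theorem \cite[Theorem 4.5]{Ro04}, in
the form given by \cite[Propositions 4.2 and 6.2]{ERS11}. Quasitraces may be
replaced by traces because of Haagerup's theorem (\cite{Ha14},
\cite[Remark 2.29(i)]{BK04}). The conclusion is a restatement of Cuntz
subequivalence of $x$ to $y$ (\cite[Lemma 2.2]{KR02}).

\subsection{Ultraproducts and Kirchberg's Epsilon Test}

Fix a free ultrafilter $\omega$ on $\N$. We write $\prod_\omega C_n$ for the
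norm ultraproduct of \Cs-algebras $C_n$, and $C_\omega$ for the ultrapower of
$C$, which contains $C$ as the constant sequences. A sequence of c.p.c.\ maps
induces a c.p.c.\ map of ultraproducts. If the maps are order zero, so is the
induced map, because orthogonal positive elements have orthogonal positive
lifts.

\begin{lemma}[{Kirchberg's Epsilon Test, \cite[Lemma A.1]{Kir06}}]
\label{lem:eps}
For $k,n\in\N$, let $f_n^{(k)}$ be a non-negative function on a non-empty set
$X_n$. Assume that, whenever $m\in\N$ and $\epsilon>0$, some
$(x_n)\in\prod_nX_n$ satisfies $\lim_{n\to\omega}f_n^{(k)}(x_n)<\epsilon$ for
all $k\leq m$. Then some $(x_n)\in\prod_nX_n$ satisfies
$\lim_{n\to\omega}f_n^{(k)}(x_n)=0$ for all $k$.
\end{lemma}

\section{Reductions}\label{sec:reductions}

From now on, $A$ is identified with $A\otimes1\subseteq A\otimes\Z$. We shall
not need a compact trace space. The following weaker condition is enough, and
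it is easy to arrange.

\begin{definition}\label{def:bounded}
A simple \Cs-algebra $A$ is \emph{tracially bounded} if
\begin{itemize}
\item[(i)] every trace on $A\otimes\Z$ that is finite on some non-zero
positive element is bounded, and
\item[(ii)] for each non-zero $a\in A_+$, there is $\gamma>0$ such that
$\tau(a)\geq\gamma$ for all $\tau\in T(A\otimes\Z)$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:bounded}
Let $A$ be a simple \Cs-algebra, let $k\in A_+$ and $0<\delta<\|k\|$, and set
$c:=(k-\delta)_+$. Then $A_0:=\overline{cAc}$ is tracially bounded.
\end{lemma}

\begin{proof}
Functional calculus on $k$ gives a positive element $g\in\mathrm{Ped}(A)$ that
acts as a unit on $A_0$. Let $a\in(A_0)_+$ be non-zero. The span of $AaA$ is a
dense ideal, so $g=\sum_jv_j^*aw_j$ for finitely many $v_j,w_j\in A$. Since
$g=g^*$, it follows that $g\leq\sum_jx_j^*ax_j$, where $x_j:=v_j+w_j$.

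Let $\tau$ be a trace on $B_0:=A_0\otimes\Z$ and let $y\in B_0$ be a positive
contraction. The elements $z_j:=a^{1/2}x_jy^{1/2}$ lie in $B_0$, as $B_0$ is
hereditary in $A\otimes\Z$. Moreover,
$y=y^{1/2}gy^{1/2}\leq\sum_jz_j^*z_j$. Therefore,
\begin{equation}\label{eq:bounded}
\tau(y)\leq\sum_j\tau(z_jz_j^*)\leq\Big(\sum_j\|x_j\|^2\Big)\tau(a).
\end{equation}
Taking the supremum over $y$ proves (ii). If $\tau$ is finite on a non-zero
positive element, then it is finite on $\mathrm{Ped}(B_0)_+$, because $B_0$ is
simple. Thus $\tau(a)<\infty$ for $a:=(c-\|c\|/2)_+$, and (i) follows from
\eqref{eq:bounded}.
\end{proof}

\begin{proposition}\label{prop:reduction}
If Theorem~\ref{thm:B} holds for non-zero tracially bounded algebras, then it
holds in general.
\end{proposition}

\begin{proof}
Let $A\neq0$, $\F$ and $\epsilon$ be as in Theorem~\ref{thm:B}. Taking $k$
from an approximate unit and $\delta$ small, we get a non-zero contraction
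$c=(k-\delta)_+$ with $cac\approx_{\epsilon/2}a$ for $a\in\F$. The hereditary
subalgebra $A_0=\overline{cAc}$ is simple, separable and nuclear, and it is
tracially bounded by Lemma~\ref{lem:bounded}. Apply Theorem~\ref{thm:B} to
$A_0$, $c\F c$ and $\epsilon/2$, and precompose with $a\mapsto cac$.
\end{proof}

\section{Existence}\label{sec:existence}

In this section and the next, $A$ is a non-zero, separable, nuclear
\Cs-algebra and $h\in\Z$ is a Lebesgue contraction. Identifying $\Cs(1,h)$
with $C[0,1]$, we have inclusions
\begin{equation}
D:=C_0((0,1],A)\ \subseteq\ L:=C([0,1],A)\ \subseteq\ B:=A\otimes\Z.
\end{equation}
We view $h$ as a multiplier of $B$ and of $B_\omega$, so that $ha=a\otimes h$
for $a\in A$. Note that $h$ commutes with $L_\omega$. Let
$E:=\mathrm{id}_A\otimes\tau_\Z:B\to A$, and write $E$ also for the induced
map $B_\omega\to A_\omega$. On $L$, the map $E$ is integration over $[0,1]$.

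The next lemma will be used twice: first to make a map order zero, and later
to locate the difference between two maps.

\begin{lemma}\label{lem:unit}
Let $C=\prod_\omega C_n$ and let $\Gamma:C\to A_\omega$ be induced by c.p.c.\
maps $\Gamma_n:C_n\to A$. Suppose that $\Psi_0,\Psi_1:A\to C$ are c.p.c.\ maps
with $\Gamma(\Psi_i(a))=a$ for all $a\in A$ and $i=0,1$. Then there is a
positive contraction $q\in C$, commuting with $\Psi_0(A)$ and $\Psi_1(A)$,
such that $\Gamma(q)=0$ and
\begin{equation}
(1-q)\Psi_0(a)=(1-q)\Psi_1(a),\qquad a\in A.
\end{equation}
Moreover, $\Psi:=(1-q)\Psi_0$ is c.p.c.\ order zero, and $\Gamma(\Psi(a))=a$
for all $a\in A$.
\end{lemma}

\begin{proof}
Two applications of the Schwarz inequality give
\begin{equation}
a^*a\leq\Gamma(\Psi_i(a)^*\Psi_i(a))\leq\Gamma(\Psi_i(a^*a))=a^*a,
\qquad a\in A.
\end{equation}
Hence, $\Gamma$ restricts to a $^*$-homomorphism on the separable \Cs-algebra
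$S$ generated by $\Psi_0(A)$ and $\Psi_1(A)$. Its kernel $I\subseteq S$ is an
ideal that contains $\Psi_0(a)-\Psi_1(a)$ and $\Psi_0(a)\Psi_0(b)-\Psi_0(ab)$
for all $a,b\in A$.

The ideal $I$ has an approximate unit that is quasicentral in $S$, and
$\Gamma$ vanishes on it. Apply Kirchberg's Epsilon Test, with $X_n$ the set of
positive contractions in $C_n$, to the conditions
\begin{equation}
\Gamma(q)=0,\qquad [q,x]=0,\qquad (1-q)y=0,
\end{equation}
where $x$ and $y$ run through countable dense subsets of $S$ and $I$
respectively. This gives a positive contraction $q\in C\cap S'$ with
$\Gamma(q)=0$ and $(1-q)I=0$. In particular, $(1-q)\Psi_0=(1-q)\Psi_1$ and
$\Psi(a)\Psi(b)=(1-q)^2\Psi_0(ab)$, so $\Psi$ is order zero. Finally,
$\Gamma(q^2)\leq\Gamma(q)=0$, so $q$ is in the multiplicative domain of
$\Gamma$ and $\Gamma(q\Psi_0(a))=0$.
\end{proof}

\begin{proposition}\label{prop:existence}
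There are finite dimensional \Cs-algebras $F_n$, c.p.c.\ maps
$\theta_n:A\to F_n$ and c.p.c.\ order zero maps $\eta_n:F_n\to L$ such that
the map $\Phi:A\to L_\omega$ induced by $(\eta_n\circ\theta_n)_n$ is order
zero and satisfies $E(\Phi(a))=a$ for all $a\in A$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:HKW}, there are c.p.c.\ maps $\alpha_n:A\to F_n$ and
convex combinations $\beta_n=\sum_jt_{n,j}\beta_{n,j}$ of c.p.c.\ order zero
maps $\beta_{n,j}:F_n\to A$ with $\beta_n(\alpha_n(a))\to a$ for all $a\in A$.
For each $n$, divide $[0,1]$ into intervals of lengths $t_{n,j}$ and choose
pairwise orthogonal positive contractions $f_{n,j}\in C[0,1]$ with
$\sum_j|t_{n,j}-\int_0^1f_{n,j}|<1/n$. Then
\begin{equation}
\eta_n(y):=\sum_j\beta_{n,j}(y)\otimes f_{n,j}(h),\qquad y\in F_n,
\end{equation}
defines a c.p.c.\ order zero map $F_n\to L$ with
$\|E\circ\eta_n-\beta_n\|<1/n$.

Let $\alpha:A\to\prod_\omega F_n$ and $\eta:\prod_\omega F_n\to L_\omega$ be
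the induced maps. As $E(\eta(\alpha(a)))=a$, Lemma~\ref{lem:unit} applies with
$\Gamma=E\circ\eta$ and $\Psi_0=\Psi_1=\alpha$. Represent the resulting
element $q$ by positive contractions $q_n\in F_n$, and set
$\theta_n:=(1-q_n)^{1/2}\alpha_n(\cdot)(1-q_n)^{1/2}$. Then
$\Phi=\eta\circ((1-q)\alpha)$ is a composition of order zero maps, and
$E(\Phi(a))=a$.
\end{proof}

\section{The Uniqueness Theorem}\label{sec:uniqueness}

We keep the notation of Section~\ref{sec:existence}, and we assume throughout
this section that $A$ is also simple and tracially bounded. Our goal is the
following result.

\begin{theorem}\label{thm:uniqueness}
Let $\Phi:A\to L_\omega$ be a c.p.c.\ order zero map with $E(\Phi(a))=a$ for
all $a\in A$. For each $m\in\N$, there is a self-adjoint $y\in B_\omega$ such
that the unitary $u:=\exp(\ii y)\in B_\omega^\sim$ satisfies
\begin{equation}
\|u(a\otimes h)u^*-h\Phi(a)\|\leq\tfrac2m\|a\|,\qquad a\in A.
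\end{equation}
\end{theorem}

\subsection{Comparison in the Ultrapower}

The following lemma is the only place where traces on $B$ are used.

\begin{lemma}\label{lem:compare}
Let $e,f\in B_\omega$ be positive contractions such that $E(e)=0$ and $E(f)$
is a non-zero element of $A$. Then there is $r\in\overline{fB_\omega}$ with
$r^*r=e$.
\end{lemma}

\begin{proof}
Put $a:=E(f)$. By Definition~\ref{def:bounded}(ii), there is $\delta>0$ with
$3\delta\leq\|a\|$ and $3\delta\leq\tau(a)$ for all $\tau\in T(B)$. Represent
$e$ and $f$ by sequences $(e_n)$ and $(f_n)$ of positive contractions, and set
$\epsilon_n:=\|E(e_n)\|^{1/2}+1/n$. Then $\lim_{n\to\omega}\epsilon_n=0$.

The set of $n$ for which $\epsilon_n<\delta$ and $E(f_n)\approx_\delta a$
belongs to $\omega$. Fix such an $n$. We have $\|f_n\|>2\delta$, so
$(f_n-\delta)_+\neq0$. Every $\tau\in T(B)$ satisfies $\tau=\tau\circ E$,
because $\Z$ has a unique tracial state. Therefore,
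\begin{equation}
d_\tau((e_n-\epsilon_n)_+)\leq\frac{\tau(e_n)}{\epsilon_n}
\leq\epsilon_n<\delta\leq\tau(f_n)-\delta\leq d_\tau((f_n-\delta)_+).
\end{equation}
By Definition~\ref{def:bounded}(i), any trace $\tau$ with
$d_\tau((f_n-\delta)_+)=1$ is a positive multiple of a tracial state. Since
$B$ is simple, separable, nuclear and $\Z$-stable,
Theorem~\ref{thm:comparison} provides $r_n\in\overline{(f_n-\delta)_+B}$ with
$r_n^*r_n=(e_n-2\epsilon_n)_+$.

Set $r_n:=0$ for the remaining $n$, and let $r\in B_\omega$ be represented by
$(r_n)$. Then $r^*r=e$. With $g(t):=\min(t/\delta,1)$, we have
$g(f_n)r_n=r_n$ for all $n$. Hence, $r=g(f)r\in\overline{fB_\omega}$.
\end{proof}

\subsection{Property (SI)}

We now show that the inclusion $D\subseteq B_\omega$ contains a copy of the
cut-down by $e$ of any other $^*$-homomorphism, provided that $E(e)=0$.
Orthogonality of the copies comes for free, by placing them over disjoint
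parts of $(0,1]$.

\begin{proposition}\label{prop:SI}
Let $\psi_1,\dots,\psi_m:D\to B_\omega$ be $^*$-homomorphisms. Let
$e\in B_\omega$ be a positive contraction with $E(e)=0$ that commutes with $D$
and with each $\psi_k(D)$. Then there are $s_1,\dots,s_m\in B_\omega$ such
that
\begin{equation}\label{eq:SI}
es_k=0,\qquad s_j^*s_k=\delta_{jk}e,\qquad xs_k=s_k\psi_k(x)
\end{equation}
for all $x\in D$ and $1\leq j,k\leq m$.
\end{proposition}

\begin{proof}
Let $\F\subseteq D^\sim$ be a finite set containing $1$ and let
$0<\epsilon<1$. We first construct $s_1,\dots,s_m\in B_\omega$ with
\begin{equation}\label{eq:SIapprox}
\|es_k\|\leq\epsilon\|s_k\|,\qquad s_j^*s_k=0\ \ (j\neq k),\qquad
s_k^*xs_k\approx_{2\epsilon}e\psi_k(x)\ \ (x\in\F).
\end{equation}

Apply Lemma~\ref{lem:pure} to $D^\sim$ to get $\lambda_l$, $v_{l,i}$ and
$c_{l,i}$ satisfying \eqref{eq:pure}. Choose $\delta>0$ with
$4\delta\sum_{l,i,j}\|c_{l,i}\|\|c_{l,j}\|<\epsilon$, and let $\mathcal G_l$
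be the set of all $v_{l,i}^*xv_{l,j}$ with $x\in\F$. By excision, there are
positive elements $a_l\in D^\sim$ of norm $1$ with
$\|a_l(z-\lambda_l(z)1)a_l\|<\delta$ for $z\in\mathcal G_l$. Put
$a_l':=(a_l-\frac12)_+$. Any contraction $r\in\overline{a_l'B_\omega}$ can be
written as $r=a_lg(a_l)r$, where $g(t):=1/\max(t,\frac12)\leq2$. Hence, every
such $r$ satisfies
\begin{equation}\label{eq:excise}
r^*zr\approx_{4\delta}\lambda_l(z)r^*r,\qquad z\in\mathcal G_l.
\end{equation}

As $D$ is non-unital, it is an essential ideal of $D^\sim$. So there is a
non-zero positive contraction $b_l\in a_l'Da_l'$. The sets
$\{t\in(0,1]:b_l(t)\neq0\}$ are open and non-empty. We may therefore choose
non-empty open sets $U_{k,l}\subseteq\{t:b_l(t)\neq0\}$, for $k=1,\dots,m$,
that are pairwise disjoint as the pair $(k,l)$ varies. Multiplying $b_l$ by a
scalar bump function supported in $U_{k,l}$, we obtain non-zero positive
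contractions $b_{k,l}\in a_l'Da_l'$ with
\begin{equation}\label{eq:disjoint}
b_{k,l}\,D^\sim\,b_{k',l'}=0,\qquad (k,l)\neq(k',l').
\end{equation}

Set $p:=(1-e/\epsilon)_+\in B_\omega^\sim$, which commutes with $D^\sim$.
Since $0\leq(1-p)b_{k,l}\leq e/\epsilon$ and $E(e)=0$, we have
\begin{equation}
E(pb_{k,l})=E(b_{k,l})=\int_0^1b_{k,l}(t)\,dt\in A\setminus\{0\}.
\end{equation}
By Lemma~\ref{lem:compare}, there are
$r_{k,l}\in\overline{pb_{k,l}B_\omega}$ with $r_{k,l}^*r_{k,l}=e$. These
elements lie both in $\overline{pB_\omega}$ and in
$\overline{b_{k,l}B_\omega}\subseteq\overline{a_l'B_\omega}$. Define
\begin{equation}
s_k:=\sum_{l,i}v_{l,i}\,r_{k,l}\,\psi_k(c_{l,i}).
\end{equation}
Then $s_k\in\overline{pB_\omega}$, so $es_k=\min(e,\epsilon)s_k$ and
$\|es_k\|\leq\epsilon\|s_k\|$. By \eqref{eq:disjoint}, we have
$r_{k,l}^*D^\sim r_{k',l'}=0$ for $(k,l)\neq(k',l')$. Thus $s_j^*s_k=0$ for
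$j\neq k$. For $x\in\F$, the same orthogonality, followed by \eqref{eq:excise}
and \eqref{eq:pure}, gives
\begin{align}
s_k^*xs_k
&=\sum_{l,i,j}\psi_k(c_{l,i})^*\,r_{k,l}^*\,v_{l,i}^*xv_{l,j}\,
  r_{k,l}\,\psi_k(c_{l,j})\notag\\
&\approx_\epsilon\sum_{l,i,j}\lambda_l(v_{l,i}^*xv_{l,j})\,
  e\,\psi_k(c_{l,i}^*c_{l,j})\notag\\
&\approx_\epsilon e\psi_k(x).
\end{align}
This proves \eqref{eq:SIapprox}. Taking $x=1$ shows that $\|s_k\|\leq2$.

Now apply Kirchberg's Epsilon Test to $m$-tuples of elements of $B$ of norm at
most $2$, using a countable dense subset of $D^\sim$. We obtain
$s_1,\dots,s_m\in B_\omega$ with $es_k=0$, with $s_j^*s_k=0$ for $j\neq k$,
and with $s_k^*xs_k=e\psi_k(x)$ for all $x\in D^\sim$. In particular,
$s_k^*s_k=e$. Finally, for $x\in D$, each of the four terms in the expansion
of
\begin{equation}
(xs_k-s_k\psi_k(x))^*(xs_k-s_k\psi_k(x))
\end{equation}
equals $\pm e\psi_k(x^*x)$, and they cancel. Hence, $xs_k=s_k\psi_k(x)$.
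\end{proof}

\subsection{The Cyclic Shift}

The elements $s_k$ give an explicit unitary, by a purely algebraic
computation.

\begin{lemma}\label{lem:shift}
Let $\psi_1,\dots,\psi_m$ and $e$ be as in Proposition~\ref{prop:SI}, and let
$\psi_0:D\to B_\omega$ be the inclusion. There is a self-adjoint
$y\in B_\omega$ such that $u:=\exp(\ii y)$ satisfies
\begin{equation}
\|uxu^*-\psi_m(x)\|\leq\max_{1\leq k\leq m}\|\psi_k(x)-\psi_{k-1}(x)\|
\end{equation}
for every $x\in D$ such that $\psi_k(x)-x\vartriangleleft e$ for all $k$.
\end{lemma}

\begin{proof}
Take $s_1,\dots,s_m$ as in \eqref{eq:SI} and put $s_0:=e^{1/2}$. Then
\begin{equation}\label{eq:row}
s_j^*s_k=\delta_{jk}e,\qquad xs_k=s_k\psi_k(x),\qquad
s_k^*x=\psi_k(x)s_k^*
\end{equation}
for all $x\in D$ and $0\leq j,k\leq m$. Index the standard basis of
$\mathbb C^{m+1}$ by the integers modulo $m+1$. Choose a self-adjoint matrix
$H\in M_{m+1}$ such that $\exp(\ii H)$ sends the $k$-th basis vector to the
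$(k+1)$-th, and set
\begin{equation}
y:=\sum_{j,k=0}^mH_{jk}\,s_js_k^*.
\end{equation}
If $z\vartriangleleft e$, then $ys_kz=\sum_jH_{jk}s_jz$ by \eqref{eq:row}.
Summing the exponential series gives $us_kz=s_{k+1}z$. The same holds for
$z^*$, so
\begin{equation}\label{eq:shift}
u(s_kzs_k^*)u^*=s_{k+1}zs_{k+1}^*,\qquad z\vartriangleleft e.
\end{equation}

Let $x$ be as in the statement. Put $z_k:=\psi_k(x)-x$, so that $z_0=0$ and
$z_k\vartriangleleft e$, and define $w:=x-\sum_{k=0}^ms_kz_ks_k^*$. By
\eqref{eq:row},
\begin{equation}
ws_k=s_k(\psi_k(x)-z_k)=s_kx,\qquad
s_k^*w=(\psi_k(x)-z_k)s_k^*=xs_k^*.
\end{equation}
Therefore, $w$ commutes with each $s_js_k^*$, and hence with $u$. Using
\eqref{eq:shift} and $s_0z_ms_0^*=z_m$, we get
\begin{align}
uxu^*&=w+z_m+\sum_{k=1}^ms_kz_{k-1}s_k^*,\\
\psi_m(x)=x+z_m&=w+z_m+\sum_{k=1}^ms_kz_ks_k^*.
\end{align}
The row $(s_1,\dots,s_m)$ is a contraction by \eqref{eq:row}, so the
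difference has norm at most $\max_k\|z_k-z_{k-1}\|$.
\end{proof}

\subsection{Proof of the Uniqueness Theorem}

It remains to write down the homotopy.

\begin{proof}[Proof of Theorem~\ref{thm:uniqueness}]
Apply Lemma~\ref{lem:unit} to $E:L_\omega\to A_\omega$, taking $\Psi_0$ to be
the inclusion of $A$ and $\Psi_1:=\Phi$. This yields a positive contraction
$q\in L_\omega$ that commutes with $A$ and $\Phi(A)$, with $E(q)=0$ and
$\Phi(a)-a\vartriangleleft q$ for all $a\in A$. Set
\begin{equation}
q_0:=(2q-1)_+,\qquad e:=\min(2q,1).
\end{equation}
Both functions of $q$ take the value $1$ at $1$, so
\begin{equation}\label{eq:nested}
\Phi(a)-a\vartriangleleft q_0\vartriangleleft e,\qquad a\in A.
\end{equation}
Also, $E(e)=0$ because $0\leq e\leq2q$.

Recall that $h$ commutes with $L_\omega$. Define c.p.c.\ order zero maps
$\Phi_t:A\to L_\omega$ by
\begin{equation}
\Phi_t(a):=
\begin{cases}
h(1-tq_0)a,&0\leq t\leq1,\\
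h(1-(2-t)q_0)\Phi(a),&1\leq t\leq2.
\end{cases}
\end{equation}
The two formulas agree at $t=1$ by \eqref{eq:nested}. We have
$\Phi_0(a)=a\otimes h$, $\Phi_2(a)=h\Phi(a)$ and
\begin{equation}\label{eq:lipschitz}
\|\Phi_t(a)-\Phi_{t'}(a)\|\leq|t-t'|\,\|a\|,\qquad t,t'\in[0,2].
\end{equation}
The element $e$ commutes with each $\Phi_t(A)$. The difference
$\Phi_t(a)-a\otimes h$ is either $-tq_0ha$ or
$h(\Phi(a)-a)-(2-t)q_0h\Phi(a)$, so \eqref{eq:nested} gives
\begin{equation}\label{eq:support}
\Phi_t(a)-a\otimes h\vartriangleleft e,\qquad a\in A,\ t\in[0,2].
\end{equation}

For $k=0,\dots,m$, let $\psi_k:D\to B_\omega$ be the $^*$-homomorphism with
$\psi_k(a\otimes h)=\Phi_{2k/m}(a)$. Then $\psi_0$ is the inclusion, and $e$
commutes with each $\psi_k(D)$. By \eqref{eq:support}, Lemma~\ref{lem:shift}
applies to $x=a\otimes h$ for every $a\in A$. The required estimate now
follows from \eqref{eq:lipschitz}.
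\end{proof}

\section{Nuclear Dimension and $\Z$-Stability}\label{sec:main}

We now combine existence and uniqueness.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Proposition~\ref{prop:reduction}, we may assume that $A$ is non-zero and
tracially bounded. Let $F_n$, $\theta_n$, $\eta_n$ and $\Phi$ be given by
Proposition~\ref{prop:existence}. Choose $m$ with $2\|a\|/m<\epsilon$ for all
$a\in\F$, and let $y$ be given by Theorem~\ref{thm:uniqueness}. Represent $y$
by self-adjoint elements $y_n\in B$ and put $u_n:=\exp(\ii y_n)\in B^\sim$.
Since $h$ commutes with $\eta_n(F_n)\subseteq L$, the maps
\begin{equation}
\eta_n':=u_n^*\,h\eta_n(\cdot)\,u_n:F_n\to A\otimes\Z
\end{equation}
are c.p.c.\ order zero. For $a\in\F$, we have
\begin{equation}
\lim_{n\to\omega}\|\eta_n'(\theta_n(a))-a\otimes h\|
=\|u^*h\Phi(a)u-a\otimes h\|<\epsilon.
\end{equation}
As $\F$ is finite, $(F_n,\theta_n,\eta_n')$ is as required for some $n$.
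\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $A$ be simple, separable, nuclear and $\Z$-stable, let $\F\subseteq A$ be
finite and let $\epsilon>0$. By Section~\ref{sec:Z}, there are a Lebesgue
contraction $h\in\Z$ and an isomorphism $\sigma:A\otimes\Z\to A$ with
$\sigma(a\otimes1)\approx_\epsilon a$ for $a\in\F$. Apply Theorem~\ref{thm:B}
to $h$ and to $1-h$, obtaining $(F_0,\theta_0,\eta_0)$ and
$(F_1,\theta_1,\eta_1)$ respectively. The maps $\sigma\circ\eta_i:F_i\to A$
are c.p.c.\ order zero, and
\begin{equation}
\sigma(\eta_0(\theta_0(a)))+\sigma(\eta_1(\theta_1(a)))
\approx_{2\epsilon}\sigma(a\otimes1)\approx_\epsilon a,\qquad a\in\F.
\end{equation}
Hence, $A$ has nuclear dimension at most $1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAP86}
C.~A. Akemann, J.~Anderson and G.~K. Pedersen, \emph{Excising states of
\Cs-algebras}, Canad. J. Math. \textbf{38} (1986), 1239--1260.

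\bibitem{BK04}
E.~Blanchard and E.~Kirchberg, \emph{Non-simple purely infinite \Cs-algebras:
the Hausdorff case}, J. Funct. Anal. \textbf{207} (2004), 461--513.

\bibitem{BBSTWW}
J.~Bosa, N.~P. Brown, Y.~Sato, A.~Tikuisis, S.~White and W.~Winter,
\emph{Covering dimension of \Cs-algebras and 2-coloured classification},
Mem. Amer. Math. Soc. \textbf{257} (2019), no.~1233.

\bibitem{BCW16}
N.~P. Brown, J.~R. Carri\'on and S.~White, \emph{Decomposable approximations
revisited}, in: Operator Algebras and Applications, Abel Symp. \textbf{12},
Springer, 2016.

\bibitem{BO08}
N.~P. Brown and N.~Ozawa, \emph{\Cs-algebras and finite-dimensional
approximations}, Grad. Stud. Math. \textbf{88}, Amer. Math. Soc., 2008.

\bibitem{CGSTW}
J.~R. Carri\'on, J.~Gabe, C.~Schafhauser, A.~Tikuisis and S.~White,
\emph{Classifying $^*$-homomorphisms I: Unital simple nuclear \Cs-algebras},
arXiv:2307.06480.

\bibitem{CE20}
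J.~Castillejos and S.~Evington, \emph{Nuclear dimension of simple stably
projectionless \Cs-algebras}, Anal. PDE \textbf{13} (2020), 2205--2240.

\bibitem{CETWW}
J.~Castillejos, S.~Evington, A.~Tikuisis, S.~White and W.~Winter,
\emph{Nuclear dimension of simple \Cs-algebras}, Invent. Math. \textbf{224}
(2021), 245--290.

\bibitem{Da95}
M.~Dadarlat, \emph{Approximately unitarily equivalent morphisms and inductive
limit \Cs-algebras}, $K$-Theory \textbf{9} (1995), 117--137.

\bibitem{ERS11}
G.~A. Elliott, L.~Robert and L.~Santiago, \emph{The cone of lower
semicontinuous traces on a \Cs-algebra}, Amer. J. Math. \textbf{133} (2011),
969--1005.

\bibitem{Ha14}
U.~Haagerup, \emph{Quasitraces on exact \Cs-algebras are traces}, C. R. Math.
Acad. Sci. Soc. R. Can. \textbf{36} (2014), 67--92.

\bibitem{HKW12}
I.~Hirshberg, E.~Kirchberg and S.~White, \emph{Decomposable approximations of
nuclear \Cs-algebras}, Adv. Math. \textbf{230} (2012), 1029--1039.

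\bibitem{JS99}
X.~Jiang and H.~Su, \emph{On a simple unital projectionless \Cs-algebra},
Amer. J. Math. \textbf{121} (1999), 359--413.

\bibitem{Kir06}
E.~Kirchberg, \emph{Central sequences in \Cs-algebras and strongly purely
infinite algebras}, in: Operator Algebras, Abel Symp. \textbf{1}, Springer,
2006, 175--231.

\bibitem{KR02}
E.~Kirchberg and M.~R{\o}rdam, \emph{Infinite non-simple \Cs-algebras:
absorbing the Cuntz algebra $\mathcal O_\infty$}, Adv. Math. \textbf{167}
(2002), 195--264.

\bibitem{KR14}
E.~Kirchberg and M.~R{\o}rdam, \emph{Central sequence \Cs-algebras and
tensorial absorption of the Jiang--Su algebra}, J. Reine Angew. Math.
\textbf{695} (2014), 175--214.

\bibitem{MS12}
H.~Matui and Y.~Sato, \emph{Strict comparison and $\Z$-absorption of nuclear
\Cs-algebras}, Acta Math. \textbf{209} (2012), 179--196.

\bibitem{MS14}
H.~Matui and Y.~Sato, \emph{Decomposition rank of UHF-absorbing
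\Cs-algebras}, Duke Math. J. \textbf{163} (2014), 2687--2708.

\bibitem{OAI26}
OpenAI, \emph{Nuclear dimension and Jiang--Su stability without elementary
subquotients}, preprint, 23 September 2026,
\url{https://github.com/openai/math}.

\bibitem{Ped79}
G.~K. Pedersen, \emph{\Cs-algebras and their automorphism groups}, Academic
Press, 1979.

\bibitem{RS10}
L.~Robert and L.~Santiago, \emph{Classification of \Cs-homomorphisms from
$C_0(0,1]$ to a \Cs-algebra}, J. Funct. Anal. \textbf{258} (2010), 869--892.

\bibitem{Ro04}
M.~R{\o}rdam, \emph{The stable and the real rank of $\Z$-absorbing
\Cs-algebras}, Internat. J. Math. \textbf{15} (2004), 1065--1084.

\bibitem{SWW15}
Y.~Sato, S.~White and W.~Winter, \emph{Nuclear dimension and $\Z$-stability},
Invent. Math. \textbf{202} (2015), 893--921.

\bibitem{Sch20}
C.~Schafhauser, \emph{Subalgebras of simple AF-algebras}, Ann. of Math. (2)
\textbf{192} (2020), 309--352.

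\bibitem{Ti14}
A.~Tikuisis, \emph{Nuclear dimension, $\Z$-stability, and algebraic simplicity
for stably projectionless \Cs-algebras}, Math. Ann. \textbf{358} (2014),
729--778.

\bibitem{TW07}
A.~S. Toms and W.~Winter, \emph{Strongly self-absorbing \Cs-algebras}, Trans.
Amer. Math. Soc. \textbf{359} (2007), 3999--4029.

\bibitem{Vo91}
D.~Voiculescu, \emph{A note on quasi-diagonal \Cs-algebras and homotopy},
Duke Math. J. \textbf{62} (1991), 267--271.

\bibitem{Wi12}
W.~Winter, \emph{Nuclear dimension and $\Z$-stability of pure \Cs-algebras},
Invent. Math. \textbf{187} (2012), 259--342.

\bibitem{WZ09}
W.~Winter and J.~Zacharias, \emph{Completely positive maps of order zero},
M\"unster J. Math. \textbf{2} (2009), 311--324.

\bibitem{WZ10}
W.~Winter and J.~Zacharias, \emph{The nuclear dimension of \Cs-algebras},
Adv. Math. \textbf{224} (2010), 461--498.

\end{thebibliography}

\end{document}
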